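# Direct limits of sums of copies of a module: four problems of Positselski, Příhoda and Trlifaj

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\varinjlim\operatorname{add}M=\varinjlim\operatorname{Add}M$ for every countable module and for every good tilting module, over any ring. The equality fails for an abelian group of cardinality $\aleph_1$, for a countably generated $\mathbb C[x]$-module, and for a countably generated tilting module. We answer all four problems posed by Positselski, Příhoda and Trlifaj. We also show that both halves of the Govorov–Lazard theorem can fail for contramodules over a topological ring with a countable base.

## 1. Introduction

Modules are right modules unless stated otherwise, and "countable" includes finite. We write $\operatorname{Add}M$ (resp. $\operatorname{add}M$) for the class of summands of direct sums (resp. finite direct sums) of copies of $M$. The class of pure quotients of modules in $\operatorname{Add}M$ is $\widetilde{\operatorname{Add}M}$.

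Let $\mathcal C$ be a class closed under isomorphisms and finite direct sums. Then $\varinjlim\mathcal C$ is the class of direct limits of modules in $\mathcal C$. Following [PPT], we call $\mathcal C$ *deconstructible* if its members have transfinite filtrations by members of bounded size.

### Previous results

Let $S=\operatorname{End}M$, and let $\mathfrak S$ be this ring with the finite topology. Positselski, Příhoda and Trlifaj [PPT, Theorems 3.3 and 9.2] proved that
$$\varinjlim\operatorname{add}M=\{F\otimes_SM : F\text{ flat}\},\tag{1}$$
$$\varinjlim\operatorname{Add}M=\{\mathfrak F\odot_{\mathfrak S}M:\mathfrak F\text{ a direct limit of projective contramodules}\}.\tag{2}$$
They established the equality
$$\varinjlim\operatorname{add}M=\varinjlim\operatorname{Add}M\tag{$*$}$$
for self-small modules, direct sums of small modules, pure-projective modules, and injective modules over noetherian rings. They also proved it when $\mathfrak S$ has a dense left noetherian subring whose topology is a Gabriel topology with a countable base of Artin–Rees ideals [PPT, §§5, 12].

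For a tilting module $T$ they proved $\varinjlim\operatorname{add}T=\widetilde{\operatorname{Add}T}$ when the ring is a Dedekind domain, and when $T$ is projective or is finitely generated and $\Sigma$-pure-split [PPT, §7]. They posed four problems.

1. Does $(*)$ hold for every module? Does it hold for every tilting module?
2. If $\mathcal C$ is deconstructible, is $\varinjlim\mathcal C$ deconstructible?
3. If $\varinjlim\mathcal C$ is closed under summands, is it closed under direct limits?
4. Is $\varinjlim\operatorname{Add}T=\widetilde{\operatorname{Add}T}$ for every tilting module $T$?

They also considered two properties of a complete, separated, left linear topological ring.

- **(GL1)** Every flat contramodule is a direct limit of projective ones.
- **(GL2)** Every direct limit of projective contramodules is a direct limit of finitely generated projective ones.

They knew no counterexample to (GL2), and their counterexample to (GL1) has no countable base of neighborhoods of zero. For rings with a countable base of two-sided ideals, Positselski [P, Theorem 10.1] later proved that flat contramodules are direct limits of countably presentable flat ones. He records the finite Govorov–Lazard theorem as open for countable bases. I know of no earlier solution to these questions or to Problems 1–4.

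### New results

**Theorem A.** *Equality $(*)$ holds for every countable module over any ring. More generally, it holds if $M$ is countably generated and $Sm$ is countable for every $m\in M$.*

**Theorem B.** *Equality $(*)$ fails for some module $M$ of each of the following kinds:*

1. *a countably generated torsion-free $k[x]$-module, for any uncountable field $k$;*
2. *a torsion-free abelian group of cardinality $\aleph_1$;*
3. *a countably generated $1$-tilting module over a noncommutative noetherian domain;*
4. *a countably generated module over a commutative ring, such that $\varinjlim\operatorname{add}M$ is closed under summands but not under direct limits.*

So Theorem A is sharp, and Problems 1 and 3 have negative answers. In particular, $(*)$ holds for all countably generated $k[x]$-modules if and only if $k$ is countable.

A tilting module $T$ is *good* if $R$ has a finite coresolution by modules in $\operatorname{add}T$. The next theorem answers Problem 4, in every projective dimension.

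**Theorem C.** *Over any ring, every tilting module satisfies $\varinjlim\operatorname{Add}T=\widetilde{\operatorname{Add}T}$. If $T$ is good, this class also equals $\varinjlim\operatorname{add}T$.*

**Theorem D.** *Consider complete, separated, left linear topological rings with a countable base of neighborhoods of zero.*

1. *If all open left ideals have countable index, then (GL1) and (GL2) hold.*
2. *(GL2) fails for a commutative such ring whose discrete quotient rings are noetherian.*
3. *(GL1) fails for such a ring with a base of two-sided ideals.*

**Theorem E.**

1. *If $\mathcal C$ is the class of all modules filtered by a given set of modules, then $\varinjlim\mathcal C$ is deconstructible.*
2. *A positive answer to Problem 2 for all rings and classes is equivalent to Vopěnka's principle.*

Theorem E(2) is a statement of Gödel–Bernays set theory with choice. Everything else is proved in ZFC.

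## 2. Standard tools

**(F1)** Every module in $\varinjlim\operatorname{add}M$ is a direct limit of finite powers of $M$ [PPT, Lemma 1.1].

**(F2) Lenzing's criterion** [L], [CB, §4]. Let $\mathcal X$ be a class of finitely presented objects, closed under finite sums, in a category of modules or additive functors. An object lies in $\varinjlim\mathcal X$ if and only if every map to it from a finitely presented object factors through $\mathcal X$. In particular, $\varinjlim\mathcal X$ is closed under direct limits.

**(F3) Hill's lemma** [GT, Theorem 7.10]. Let $\kappa$ be an infinite regular cardinal, $\mathcal S$ a set of $<\kappa$-presented modules, and $L$ an $\mathcal S$-filtered module. Every subset of $L$ of size $<\kappa$ lies in a submodule $A$ that has an $\mathcal S$-filtration of length $<\kappa$ and for which $L/A$ is $\mathcal S$-filtered.

**(F4)** If $R\to U$ is an injective ring epimorphism with $\operatorname{Tor}_1^R(U,U)=0$ and $\operatorname{pd}U_R\le1$, then $U\oplus U/R$ is a $1$-tilting module [AS]. This applies to localization at a countable Ore set of regular elements.

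**(F5)** The contratensor product $\odot$ preserves colimits in each variable. A right contramodule $\mathfrak F$ is *flat* if $\mathfrak F\odot-$ is exact on discrete left modules. Direct limits of projective contramodules are flat.

Suppose $\mathfrak S$ has a base $J_1\supseteq J_2\supseteq\cdots$ of open left ideals. Then every flat $\mathfrak F$ equals $\varprojlim\mathfrak F\odot\mathfrak S/J_n$. Suppose further that the $J_n$ are two-sided, and that $F_n$ are flat $\mathfrak S/J_n$-modules with $F_{n+1}/F_{n+1}J_n=F_n$. Then $\mathfrak F=\varprojlim F_n$ is a flat contramodule with $\mathfrak F\odot\mathfrak S/J_n=F_n$ [PR, §§5–6].

## 3. Countable modules

The next proof uses diagrams that commute only approximately, in the spirit of Elliott's intertwining argument for operator algebras.

**Proposition 3.1.** *Let $S$ be a topological ring with a base $J_1\supseteq J_2\supseteq\cdots$ of open left ideals of countable index. Let $\Phi$ be an exact functor from discrete left $S$-modules to abelian groups that preserves direct limits. Then $\Phi\cong F\otimes_S-$ for a flat right $S$-module $F$.*

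*Proof.* Write $\underline F$ for $F\otimes_S-$ restricted to discrete modules. We begin with two observations.

First, every element of $\Phi(D)$ is a finite sum $\sum y_k(d_k)$, where $d_k\in D$ and the $y_k:\underline S\to\Phi$ are natural transformations. Since $D$ is a quotient of a direct sum of modules $S/J_n$, it suffices to write each $w\in\Phi(S/J_n)$ as $y(1+J_n)$. Lift $w$ to a compatible sequence $w_m\in\Phi(S/J_m)$. For $d\in D$ and large $m$, define $y(d)$ as the image of $w_m$ under the map induced by $S/J_m\to D$, $1\mapsto d$.

Second, let $\mathcal D_0$ consist of the quotients of finite direct sums of modules $S/J_n$ by finitely generated submodules. This is a countable set of countable modules, and every discrete module is a direct limit of them. An *element of $\underline P$* will mean an element of $\underline P(D)$ for a specified $D\in\mathcal D_0$.

Fix a flat module $F$ and a monomorphism $\iota:\underline F\to\Phi$. The cokernel $\Psi$ of $\iota$ is exact, by the $3\times3$ lemma. A *stage* is a finitely generated free module $P$ together with a transformation $\chi:\underline{F\oplus P}\to\Phi$ extending $\iota$.

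**Step 1.** *Let $(P,\chi)$ be a stage and $Z$ a finite set of elements of $\underline P$. There are a stage $(P',\chi')$ and a map $f:F\oplus P\to F\oplus P'$, equal to the identity on $F$, such that for every $z\in Z$:*

- *(a) $\chi'f(z)=\chi(z)$;*
- *(b) if $\chi(z)\in\operatorname{im}\iota$, then $f(z)$ lies in $\underline F$.*

Let $P=S^m$. Each $z\in Z$ is a tuple in some $D_z^m$, so it defines a map of left modules $z^*:S^m\to D_z$. Put
$$Z'=\{z\in Z:\chi(z)\in\operatorname{im}\iota\},\qquad L_0=\bigcap_{z\in Z}\ker z^*,\qquad L=\bigcap_{z\in Z'}\ker z^*.$$
Let $e\in\underline P(S^m/L_0)$ be the tuple of images of the basis vectors. Then $z^*$ carries $e$ to $z$.

The module $S^m/L$ embeds in $\bigoplus_{z\in Z'}D_z$, so $\chi(e)$ maps to zero in $\Psi(S^m/L)$. Its class in $\Psi(S^m/L_0)$ therefore comes from $\Psi(L/L_0)$. By the first observation,
$$\chi(e)=\iota(v)+\sum_{k=1}^r y_k(l_k+L_0)$$
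with $v\in F\otimes_S S^m/L_0$, $y_k:\underline S\to\Phi$ and $l_k\in L$.

Write $v=h(e)$ for a homomorphism $h:P\to F$. Put $P'=S^r$, and let $l:P\to P'$ be the matrix with rows $l_k$. Define $f|_P=(h,l)$ and $\chi'=(\iota,y_1,\dots,y_r)$. Then $\chi'f(e)=\chi(e)$, which gives (a) by naturality. For $z\in Z'$ we have $l(z)=(z^*(l_k))_k=0$, which gives (b).

**Step 2.** *For each $w\in\Phi(S/J_n)$ there are a flat module $F'$, a map $F\to F'$, and a monomorphism $\iota':\underline{F'}\to\Phi$ that extends $\iota$ and has $w$ in its image.*

Write $w=y(1+J_n)$. Start with $P_0=S$, $\chi_0=(\iota,y)$ and $Z_0=\{1+J_n\}$. Iterate Step 1 to obtain stages $(P_i,\chi_i)$ and maps $f_i$, with components $l_i:P_i\to P_{i+1}$.

Each $\underline{P_i}$ has countably many elements. So we can choose the finite sets $Z_i$ recursively in such a way that $l_i(Z_i)\subseteq Z_{i+1}$ and every element of every $\underline{P_i}$ is eventually carried into some $Z_j$. The module $F'=\varinjlim(F\oplus P_i)$ is flat.

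Let $D\in\mathcal D_0$, and let $\xi\in\underline{F'}(D)$ be represented by compatible elements $\xi_i=(v_i,z_i)$ for large $i$. Eventually $z_i\in Z_i$, so by (a) the sequence $\chi_i(\xi_i)$ is eventually constant. By naturality the same holds for any discrete $D$, because $\xi$ comes from a module in $\mathcal D_0$. Define $\iota'(\xi)$ to be the eventual value. This gives a natural transformation extending $\iota$, and its image contains $w$.

Suppose $D\in\mathcal D_0$ and $\iota'(\xi)=0$. For large $i$ we have $\chi_i(z_i)=-\iota(v_i)$, so $\xi_{i+1}\in\underline F(D)$ by (b). Then $\iota(\xi_{i+1})=0$, and hence $\xi=0$. Passing to direct limits shows that $\iota'$ is injective for every $D$.

**Step 3.** Start with $F=0$ and apply Step 2 transfinitely to all elements of all the groups $\Phi(S/J_n)$, taking direct limits at limit ordinals. This yields a flat $F$ and a monomorphism $\underline F\to\Phi$ that is onto at each $S/J_n$. Both functors preserve direct sums and epimorphisms, so it is an isomorphism. ∎

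*Proof of Theorem A.* Let $m_1,m_2,\dots$ generate $M$. The annihilators $J_n\subseteq S$ of $\{m_1,\dots,m_n\}$ form a base of the finite topology, and $S/J_n$ embeds in the countable module $\bigoplus_{i\le n}Sm_i$.

Let $N\in\varinjlim\operatorname{Add}M$. By (2), $N\cong\mathfrak F\odot M$ with $\mathfrak F$ flat. Proposition 3.1, applied to $\mathfrak F\odot-$, gives $N\cong F\otimes_SM$ with $F$ flat. This isomorphism is $R$-linear by naturality, so (1) finishes the proof. ∎

*Proof of Theorem D(1).* Let $\mathfrak F$ be flat, and choose an isomorphism $\underline F\cong\mathfrak F\odot-$ with $F$ flat. Transformations $\underline{\mathfrak S}\to\mathfrak F\odot-$ correspond to elements of $\varprojlim\mathfrak F\odot\mathfrak S/J_n=\mathfrak F$. So the isomorphism is induced by a linear map $F\to\mathfrak F$.

Write $F=\varinjlim P_i$ with $P_i$ finitely generated free, and let $\mathfrak G$ be the direct limit of the same system in contramodules. We obtain a morphism $\mathfrak G\to\mathfrak F$ of flat contramodules that induces isomorphisms on all contratensor products. By (F5) it is an isomorphism. ∎

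## 4. The counterexamples

### A general obstruction

Let $B$ be a principal ideal domain with an uncountable set $\Pi$ of pairwise non-associate primes. Unadorned tensor products in this section are over $B$. Let $R$ be a $B$-algebra, and let $M$ be a countably generated $R$-module that is torsion-free over $B$. Fix a homomorphism $\phi:X\to Y$ with $X\in\operatorname{add}M$ and $Y\in\operatorname{Add}M$.

For $\Lambda\subseteq\Pi$, put $G_\Lambda=B+\sum_{p\in\Lambda}Bp^{-1}$ inside the fraction field. Let $P_\Lambda$ be free on symbols $e$ and $e_p$ $(p\in\Lambda)$, and map it onto $G_\Lambda$ by $e\mapsto1$, $e_p\mapsto p^{-1}$. A relation $b+\sum b_p/p=0$ forces $p\mid b_p$ for every $p$. Hence the kernel $K_\Lambda$ is free on the elements $r_p=e-pe_p$.

Let $N_\Lambda$ be the pushout of
$$P_\Lambda\otimes X\longleftarrow K_\Lambda\otimes X\xrightarrow{\,1\otimes\phi\,}K_\Lambda\otimes Y.$$
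Its defining relations are
$$e\otimes\xi-p\,e_p\otimes\xi=r_p\otimes\phi(\xi)\qquad(p\in\Lambda,\ \xi\in X).\tag{3}$$
There are exact sequences
$$0\to K_\Lambda\otimes Y\to N_\Lambda\xrightarrow{\rho}G_\Lambda\otimes X\to0.$$
Write $N=N_\Pi$ and $G=G_\Pi$. Since $X$ and $Y$ are flat over $B$, each $N_\Lambda$ is a submodule of $N$.

For finite $\Lambda$ we have $G_\Lambda\cong B$. So $K_\Lambda\to P_\Lambda$ splits and $N_\Lambda\cong X\oplus Y^\Lambda$. Therefore
$$N\in\varinjlim\operatorname{Add}M.$$

For $p\in\Pi\setminus\Lambda$, reduction $G_\Lambda\to B/pB$ and $\phi$ together induce a map $\phi_p:G_\Lambda\otimes X\to Y/pY$.

**Lemma 4.1.** *Let $t\in R$ and $u\in Xt\cap\ker\phi$. Suppose that every element of $Mt$ equals $h(u)$ for some $h:X\to M$. If $N\in\varinjlim\operatorname{add}M$, then there are $\Lambda\subset\Pi$, $p\in\Pi\setminus\Lambda$ and homomorphisms*
$$g:X\to G_\Lambda\otimes X,\qquad a:X\to M^m,\qquad b:M^m\to Y/pY$$
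*such that $g(u)=1\otimes u$, $a(u)\in pM^m$ and $ba=\phi_pg$.*

*Proof.* By (F1), write $N=\varinjlim M^{m_i}$, with transition maps $f_{ji}$ and limit maps $f_i$. Since $e\otimes u\in Nt$, there are $i$ and $h:X\to M^{m_i}$ with $f_ih(u)=e\otimes u$. As $X$ is countably generated, $f_ih(X)\subseteq N_\Lambda$ for some countable $\Lambda$. Put $g=\rho f_ih$, and choose $p\in\Pi\setminus\Lambda$.

By (3), $e\otimes u\in pN$. Hence $a=f_{ji}h$ satisfies $a(u)\in pM^{m_j}$ for some $j\ge i$. Define $\psi:N\to Y/pY$ by
$$e\otimes\xi\mapsto\phi(\xi),\qquad e_p\otimes\xi\mapsto0,\qquad r_p\otimes\eta\mapsto\eta,$$
$$e_q\otimes\xi\mapsto q^{-1}\phi(\xi),\qquad r_q\otimes\eta\mapsto0\qquad(q\ne p).$$
These rules respect (3), and $\psi=\phi_p\rho$ on $N_\Lambda$. Take $b=\psi f_j$. ∎

**Corollary 4.2.** *Suppose that $M=X\oplus Z$ and $u\in X$ satisfy the following conditions:*

- *(a) $X/uR\cong Z^{(\omega)}$;*
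- *(b) every element of $M$ equals $h(u)$ for some $h:X\to M$;*
- *(c) $\operatorname{Hom}_R(Z,G\otimes X)=0$;*
- *(d) $Z/pZ$ is nonzero and finitely generated over $R$ for each $p\in\Pi$.*

*Let $\phi:X\to Y=X/uR$ be the projection. Then $N\notin\varinjlim\operatorname{add}M$.*

*Proof.* Otherwise apply Lemma 4.1 with $t=1$. By (a) and (c), a homomorphism $X\to G\otimes X$ is determined by its value at $u$. So $g$ is the inclusion, and $ba$ is surjective.

By (b), $a(u)=ph(u)$ for some $h:X\to M^m$. The map $a-ph$ kills $u$, so its image lies in $Z^m$. Since $b(a-ph)=ba$, the module $Y/pY\cong(Z/pZ)^{(\omega)}$ is a quotient of $(Z/pZ)^m$. This contradicts (d). ∎

### Proof of Theorem B(1)

Take $R=B$. Let $\pi$ be a prime not associate to any member of $\Pi$, and suppose that the $\pi$-adic completion $\widehat B$ contains an element $\theta$ transcendental over $B$. As in Corner's classical constructions, we use a pure subring of the completion. Inside $\widehat B[\pi^{-1}]$ put
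$$Z=B[\pi^{-1}],\qquad X=Z[\theta]\cap\widehat B,\qquad u=1.$$

We have $\widehat B+Z=\widehat B[\pi^{-1}]$ and $\widehat B\cap Z=B$. Hence $X/B\cong Z[\theta]/Z\cong Z^{(\omega)}$. This gives (a) and shows that $M=X\oplus Z$ is countably generated.

Condition (b) holds because $X$ and $Z$ are $B$-algebras and $\theta\mapsto0$ defines an algebra map $X\to Z$. Condition (c) holds because $Z$ is $\pi$-divisible and $G\otimes X$ embeds in $\widehat B$. Finally $Z/pZ=B/pB$, which gives (d).

For $B=k[x]$ with $k$ uncountable, take $\pi=x$, $\Pi=\{x-\lambda:\lambda\ne0\}$, and the Liouville series $\theta=\sum_{n\ge1}x^{n!}$. ∎

### Proof of Theorem B(2)

Let $Q=\mathbb Q(z_\alpha:\alpha<\omega_1)$. Embed $Q$ in the $2$-adic field and in the $3$-adic field, sending the $z_\alpha$ to algebraically independent units. Do this so that some $2$-adic integer $\theta$ remains transcendental over $Q$. Let $B\subset Q$ be the intersection of the valuation rings of the $2$-adic, the $3$-adic, and all the $z_\alpha$-adic valuations.

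Each nonzero element of $Q$ has only finitely many nonzero values. Each of $2,3,z_\alpha$ has value $1$ at its own valuation and $0$ at the others. So $B$ is a unique factorization domain with exactly these primes. They are pairwise comaximal, because $3-2$, $z_\alpha+6$ and $z_\alpha+6z_\beta$ $(\alpha\ne\beta)$ are units. Thus $B$ is a principal ideal domain.

The $2$-adic completion of $B$ is the ring of $2$-adic integers. Apply the preceding construction with $\pi=2$ and $\Pi=\{z_\alpha\}$. It gives $B$-modules $M$ and $N$ with $|M|=\aleph_1$.

The modules $M$, $K_\Pi\otimes Y$ and $G\otimes X$ embed in free $B_{(3)}$-modules. Hence neither $M$ nor $N$ has a nonzero $3$-divisible subgroup. On the other hand, $B=\mathbb Z+3B$, so $B/\mathbb Z$ is $3$-divisible.

Let $f$ be an additive map from a $B$-module to $M^n$ or to $N$. For each $\xi$, the map $c\mapsto f(\xi c)-f(\xi)c$ factors through $B/\mathbb Z$, so it vanishes. Thus $f$ is $B$-linear. A presentation of the group $N$ as a direct limit of finite powers of $M$ would therefore be a presentation over $B$, and no such presentation exists. ∎

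### Proof of Theorem B(3)

Let $B=\mathbb C[x]$ and $\Pi=\{x-\lambda:\lambda\in\mathbb C\}$. Let
$$R=B\langle y,\partial\rangle/(\partial y-y\partial-1)$$
be the Weyl algebra over $B$, which is a noetherian domain. Put
$$X=R[y^{-1}],\qquad Z=R/yR,\qquad u=1.$$
The module $Z$ is free over $B$ on the powers of $\partial$.

Let $\ell$ and $r$ denote left and right multiplication by $\partial$ on $X/R$. They commute, and
$$(\ell-r)^ir^j(y^{-1})=(-1)^i\,i!\;y^{-1-i}\partial^j.$$
These elements form a $B$-basis of $X/R$. So $X/R$ is free on $y^{-1}$ over the polynomial ring $B[\ell,r]$, and the elements $\partial^iy^{-1}\partial^j$ also form a $B$-basis. The class of $\partial^iy^{-1}$ is killed by right multiplication by $y$. It follows that $X/R\cong Z^{(\omega)}$, which is (a).

By (F4), $X\oplus X/R$ is $1$-tilting. Hence so is $M=X\oplus Z$, which has the same Add-closure. Condition (b) follows from $\operatorname{Ext}^1_R(X/R,M)=0$. Condition (c) holds because $y$ acts injectively on $G\otimes X$. Condition (d) is clear. ∎

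### Proof of Theorems B(4) and D(2)

Keep $B=\mathbb C[x]$ and $\Pi$. Put
$$R=B[t_0,t_1,\dots]/(t_it_j:i,j\ge0),\qquad M=Bu\oplus\bigoplus_{n\ge0}Bv_n,$$
where $ut_i=0$ and $v_nt_i=\delta_{ni}u$. For a $B$-module $V$, the homomorphisms $M\to V\otimes M$ are exactly the maps
$$u\mapsto c\otimes u,\qquad v_n\mapsto c\otimes v_n+c_n\otimes u\qquad(c,c_n\in V).\tag{4}$$

Take $X=M$, $Y=M^{(\omega)}$, $\phi(\xi)=(\xi t_n)_n$ and $t=t_0$. If $N\in\varinjlim\operatorname{add}M$, Lemma 4.1 supplies $g$, $a$ and $b$. By (4), $\phi_pg$ sends $v_n$ to the class of $u$ in the $n$-th summand. Its image is therefore infinite-dimensional over $B/pB$. But (4) also gives $a(M)\subseteq pM^m+(Bu)^m$, so the image of $ba$ has dimension at most $m$.

This contradiction shows that $(*)$ fails. Since $N$ is a direct limit of direct sums of copies of $M$, the class $\varinjlim\operatorname{add}M$ is not closed under direct limits.

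By (4), $S$ is the commutative square-zero extension $B\oplus W$ with $W=B^\omega$. With the finite topology it is $\varprojlim(B\oplus B^n)$, a limit of noetherian rings. Property (GL2) for this ring would imply $(*)$ [PPT, Corollary 10.3]. This proves D(2).

It remains to prove closure under summands. For an $S$-module $F$ put $\bar F=F/FW$. By the flatness criterion for a nilpotent ideal [Ma, Theorem 22.3], $F$ is flat if and only if $\bar F$ is flat over $B$ and $\bar F\otimes W\to FW$ is bijective.

Let $F$ be flat and $L=F\otimes_SM$. Tensoring $0\to Bu\to M\to B^{(\omega)}\to0$ with $F$ over $S$ identifies $Lt_0$ with $\bar F$ and gives an exact sequence
$$0\to Lt_0\to L\xrightarrow{(t_n)_n}(Lt_0)^{(\omega)}\to0.\tag{5}$$
Suppose $L=L'\oplus L''$. Then (5) is also exact for $L'$, and $\bar F=V'\oplus V''$ with $V'=L't_0$ and $V''=L''t_0$.

Let $E\subseteq F$ be the preimage of $V'$. It contains $FW=(V'\otimes W)\oplus(V''\otimes W)$. By the criterion, $F'=E/(V''\otimes W)$ is flat, with $\bar F'=V'$.

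Since $WM=Bu$, the image of $(V''\otimes W)\otimes_SM$ in $L$ lies in $V''$. So the composite $E\otimes_SM\to L\to L'$ induces a map $F'\otimes_SM\to L'$. This map is the identity on $V'$, hence an isomorphism by (5) and the five lemma. By (1), $L'\in\varinjlim\operatorname{add}M$. ∎

## 5. Tilting modules

Let $T$ be a tilting module with cotorsion pair $(\mathcal A,\mathcal B)$. Let $\mathcal S$ consist of the modules in $\mathcal A$ that have a finite resolution by finitely generated projectives. We use the following standard facts [GT, Chapters 6, 8, 13].

- $\mathcal A$ is resolving and closed under filtrations, and $\mathcal A\cap\mathcal B=\operatorname{Add}T$.
- $\mathcal B=\mathcal S^\perp$. This is the finite type theorem of Bazzoni–Herbera and Bazzoni–Šťovíček.
- For each $C\in\mathcal A$ there is $T'\in\operatorname{Add}T$ such that $C\oplus T'$ is $\mathcal S$-filtered.
- $\varinjlim\operatorname{Add}T\subseteq\widetilde{\operatorname{Add}T}\subseteq\mathcal B\cap\varinjlim\mathcal S$ (see also [PPT, §7]).

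For large $\kappa$, the module $T^{(\kappa)}$ is good and has the same Add-closure as $T$. So we assume that $T$ is good, and it suffices to prove
$$\mathcal B\cap\varinjlim\mathcal S\subseteq\varinjlim\operatorname{add}T.$$

Let $\mathcal E_0$ be the class of modules with a finite $\operatorname{add}T$-coresolution, and let $\mathcal E$ be the class of their summands. Then $R\in\mathcal E\subseteq\mathcal A$, and $\mathcal E$ is essentially small.

**Lemma 5.1.**

1. *$\mathcal E$ is closed under extensions.*
2. *Each $E\in\mathcal E$ embeds in some $T_0\in\operatorname{add}T$ with $T_0/E\in\mathcal E$.*
3. *If $A\subseteq E$ both lie in $\mathcal E$ and $E/A\in\mathcal A$, then $E/A\in\mathcal E$. Moreover, $\mathcal S\subseteq\mathcal E$.*
4. *Let $A_0$ be a finitely generated submodule of $C\in\mathcal E$. There are $m$ and $A\in\mathcal S$ with $A_0\oplus0\subseteq A\subseteq C\oplus T^m$ and $(C\oplus T^m)/A\in\mathcal E$.*

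*Proof.* (1) Since $\operatorname{Ext}^1(\mathcal A,T)=0$, the horseshoe lemma shows that $\mathcal E_0$ is closed under extensions. For $\mathcal E$, add complements to the two end terms.

(2) Choose $E'$ with $E\oplus E'\in\mathcal E_0$, and embed this sum in $T_0\in\operatorname{add}T$ with cokernel in $\mathcal E_0$. Then $T_0/E$ is an extension of that cokernel by $E'$.

(3) Embed $A$ in $T_0$ as in (2), and let $H$ be the pushout of $E\leftarrow A\to T_0$. It is an extension of $T_0/A$ by $E$, so $H\in\mathcal E$. The sequence $0\to T_0\to H\to E/A\to0$ splits, so $E/A\in\mathcal E$. The inclusion $\mathcal S\subseteq\mathcal E$ follows by induction on the length of a resolution.

(4) Apply (F3) with $\kappa=\aleph_0$ to an $\mathcal S$-filtered module $C\oplus T'$, where $T'\in\operatorname{Add}T$. This gives $A\in\mathcal S$ containing $A_0$, with $(C\oplus T')/A\in\mathcal A$. After adding a complement, we may assume that $T'$ is a direct sum of copies of $T$. The finitely generated module $A$ lies in some $C\oplus T^m$. Then $(C\oplus T^m)/A$ is a summand of $(C\oplus T')/A$, and (3) applies. ∎

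We work with additive functors $\mathcal E^{\rm op}\to\mathrm{Ab}$. For any module $H$ put $h_H=\operatorname{Hom}_R(-,H)|_{\mathcal E}$. Call a functor *flat* if it is a direct limit of functors $h_E$ with $E\in\mathcal E$. By (F2), flat functors are closed under direct limits. Evaluation at $R$ sends $\varinjlim h_{H_i}$ to the module $\varinjlim H_i$.

**Lemma 5.2.** *Let $F$ be flat with $F(R)\in\mathcal B$, and let $h_E\to F$ be a morphism with $E\in\mathcal E$. There is a morphism $F\to F'$ to a flat functor such that $F(R)\to F'(R)$ is bijective and $h_E\to F'$ factors through $h_{T_0}$ for some $T_0\in\operatorname{add}T$.*

*Proof.* Write $F=\varinjlim h_{E_i}$. After passing to a cofinal set of indices, the given morphism comes from compatible maps $E\to E_i$. Choose $0\to E\to T_0\to C\to0$ as in Lemma 5.1(2). Pushing out gives a direct system of exact sequences
$$0\to E_i\to G_i\xrightarrow{q_i}C\to0.$$
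Its limit $0\to F(R)\to G\to C\to0$ splits, because $C\in\mathcal A$ and $F(R)\in\mathcal B$. Fix a section $s:C\to G$.

Consider pairs $(i,V)$, where $V\subseteq G_i$ is a finitely generated submodule whose image in $G$ lies in $s(C)$. Put $(i,V)\le(j,V')$ if $i\le j$ and $V$ maps into $V'$. This is a directed set, and
$$\varinjlim G_i/V=G/s(C)\cong F(R).$$
Put $F'=\varinjlim h_{G_i/V}$. The maps $E_i\to G_i$ induce a morphism $F\to F'$ that is bijective at $R$, and $h_E\to F'$ factors through $h_{T_0}$.

It remains to prove that $F'$ is flat. By (F2), it suffices to find, for each $(i,V)$, a transition map out of $G_i/V$ that factors through a module in $\mathcal E$.

Apply Lemma 5.1(4) to $A_0=q_i(V)$, and write the resulting inclusion as $(\alpha,\beta):A\to C\oplus T^m$. Since $A$ is finitely presented, $s\alpha$ lifts to a map $\tilde\alpha:A\to G_j$ for some $j\ge i$. Then $q_j\tilde\alpha=\alpha$.

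The transition map $V\to G_j$ and the map $v\mapsto\tilde\alpha(q_iv,0)$ become equal in $G$. As $V$ is finitely generated, we may increase $j$ so that they are equal in $G_j$.

Let $H$ be the cokernel of $(\tilde\alpha,\beta):A\to G_j\oplus T^m$. The exact sequence
$$0\to E_j\to H\to(C\oplus T^m)/A\to0$$
shows that $H\in\mathcal E$. The composite $G_i\to G_j\to H$ kills $V$, and projection induces a map $H\to G_j/\tilde\alpha(A)$. So the transition map from $(i,V)$ to $(j,\tilde\alpha(A))$ factors through $H$. ∎

*Proof of Theorem C.* We use a small object argument. Let $N\in\mathcal B\cap\varinjlim\mathcal S$. Since $\mathcal S\subseteq\mathcal E$, there is a flat functor $F_0$ with $F_0(R)=N$.

Given $F_n$, apply Lemma 5.2 transfinitely to all morphisms $h_E\to F_n$, with $E$ in a skeleton of $\mathcal E$, taking direct limits at limit ordinals. Call the result $F_{n+1}$.

The functor $F=\varinjlim F_n$ is flat and satisfies $F(R)=N$. Every morphism $h_E\to F$ factors through some $F_n$, hence through some $h_{T_0}$ with $T_0\in\operatorname{add}T$. By flatness, the same holds for every morphism to $F$ from a finitely presented functor. By (F2), $F$ is a direct limit of such functors $h_{T_0}$. Evaluating at $R$ gives $N\in\varinjlim\operatorname{add}T$. ∎

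As an application, we remove the noetherian hypothesis from [PPT, Propositions 5.7 and 5.8].

**Corollary 5.3.** *Let $\Sigma$ be a countable central multiplicative subset of any ring $R$. Then $M=\operatorname{coker}(R\to\Sigma^{-1}R)$ satisfies $(*)$.*

*Proof.* Replace $R$ by its image in $U=\Sigma^{-1}R$. By (F4), $U\oplus M$ is a good tilting module. So every $N\in\varinjlim\operatorname{Add}M$ is a direct limit of finite powers of $U\oplus M$. Now apply the $\Sigma$-torsion functor. It preserves direct limits, kills $U$, and fixes $M$ and $N$. ∎

## 6. A flat contramodule that is not a direct limit of projectives

We prove Theorem D(3). The indices $\alpha,\beta,\gamma$ range over $\omega_2$.

**The ring.** Let $B$ be the commutative ring freely generated by idempotents $\epsilon_\alpha$, and let $K$ be the ideal they generate. Then $B/K\cong\mathbb Z$ is a flat $B$-module.

For an abelian group $V$ and $n\ge1$, define $\tau,\sigma:V^{n+1}\to V^n$ by
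$$\tau(v_0,\dots,v_n)=(v_0,\dots,v_{n-1}),\qquad\sigma(v_0,\dots,v_n)=(2v_1,\dots,2v_n).$$
Consider all families $w$ with coordinates $w_\alpha\in V^{n+1}$ and $w_{\alpha\beta}\in V^n$ for $\alpha<\beta$. They form a $B$-module, in which $\epsilon_\gamma$ keeps the coordinates whose index involves $\gamma$ and sets the others to zero. Let $W_n(V)$ be the submodule of families such that:

- $w_\alpha=0$ for all but finitely many $\alpha$;
- $w_{\alpha\beta}=\tau w_\alpha+\sigma w_\beta$ for all but finitely many pairs $\alpha<\beta$.

Using $w_\alpha$ and $w_{\alpha\beta}-\tau w_\alpha-\sigma w_\beta$ as coordinates, we see that $W_n(V)=V\otimes_{\mathbb Z}W_n(\mathbb Z)$ and that truncation $W_{n+1}(V)\to W_n(V)$ is surjective. Put
$$S_n=\begin{pmatrix}\mathbb Z&W_n(\mathbb Z)\\0&B\end{pmatrix},\qquad\mathfrak S=\varprojlim S_n.$$

A right $S_n$-module is a pair $(V,E)$, consisting of an abelian group and a $B$-module, together with a $B$-linear map $W_n(V)\to E$. For a projective module, $V$ is free and this map is injective. If $V$ is torsion-free and the map is injective with flat cokernel $C$, then the module is flat. Indeed, it is an extension of the flat module $(0,C)$ by the flat module $(V,W_n(V))$.

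**The contramodule.** Let $y=(1,\frac12,\frac14,\dots)\in\mathbb Q^\omega$. The operator $\sigma$ also acts on infinite sequences, and $\sigma y=y$.

Let $c$ be the family in which every coordinate is the appropriate truncation of $y$. Then $c\epsilon_\gamma\in W_n(\mathbb Q)$ for every $\gamma$. So $E_n=W_n(\mathbb Q)\oplus\mathbb Zc$ is a $B$-module, and there is an exact sequence
$$0\to W_n(\mathbb Q)\to E_n\to B/K\to0.\tag{6}$$
The $S_n$-modules $F_n=(\mathbb Q,E_n)$ are flat, and $F_{n+1}\otimes_{S_{n+1}}S_n=F_n$. By (F5), $\mathfrak F=\varprojlim F_n$ is a flat contramodule with reductions $F_n$.

**The contradiction.** Suppose that $\mathfrak F=\varinjlim\mathfrak P_i$ with each $\mathfrak P_i$ projective. The projective $S_n$-modules $\mathfrak P_i\odot S_n$ give exact sequences
$$0\to W_n(V_i)\to E_{i,n}\to C_i\to0.$$
Here $V_i$ is free abelian, and neither $V_i$ nor $C_i$ depends on $n$. The direct limit of these sequences over $i$ is (6). Taking inverse limits over $n$ instead gives exact sequences
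$$0\to\widehat W(V_i)\to\widehat E_i\to C_i\to0.$$
An element of $\widehat W(V)=\varprojlim W_n(V)$ has coordinates in $V^\omega$. It satisfies $w_\alpha=0$ and $w_{\alpha\beta}=w_\alpha+\sigma w_\beta$ with at most countably many exceptions.

Choose $i$ and $\xi\in\widehat E_i$ mapping to $1\in B/K$. The image of $\xi$ in $\varprojlim E_n$ is $c+d$ for some $d\in\widehat W(\mathbb Q)$.

For each $\gamma$, the element $\xi\epsilon_\gamma$ maps to zero in some $C_{i(\gamma)}$. Its image $w^\gamma$ at that index therefore lies in $\widehat W(V_{i(\gamma)})$. Put $a_\gamma=w^\gamma_\gamma$. Since $w^\gamma=w^\gamma\epsilon_\gamma$, there is a countable set $\Delta(\gamma)$ such that, for $\beta\notin\Delta(\gamma)$,
$$w^\gamma_{\gamma\beta}=a_\gamma\quad(\beta>\gamma),\qquad w^\gamma_{\beta\gamma}=\sigma a_\gamma\quad(\beta<\gamma).\tag{7}$$

By the free set theorem [H], any assignment of countable sets $\Delta(\gamma)\subseteq\omega_2$ admits a set $I\subseteq\omega_2$ of size $\aleph_2$ with $\beta\notin\Delta(\gamma)$ for all distinct $\beta,\gamma\in I$. Choose $\alpha<\beta<\gamma$ in $I$ with $d_\beta=0$. Pass to an index $j$ above $i(\alpha)$, $i(\beta)$ and $i(\gamma)$.

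At this index $w^\alpha\epsilon_\beta=w^\beta\epsilon_\alpha$, and similarly for the other two pairs. By (7),
$$a_\alpha=\sigma a_\beta,\qquad a_\alpha=\sigma a_\gamma,\qquad a_\beta=\sigma a_\gamma$$
in $V_j^\omega$. Hence $a_\beta=\sigma a_\beta$, so every entry of $a_\beta$ is divisible by all powers of $2$. Since $V_j$ is free, $a_\beta=0$. But the image of $a_\beta$ in $\mathbb Q^\omega$ is $y+d_\beta=y\ne0$. This contradiction proves D(3). ∎

## 7. Deconstructibility

The following lemma extends the argument of [PPT, Corollary 3.4].

**Lemma 7.1.** *Let $\kappa>|R|+\aleph_0$ be regular. Suppose that every subset of size $<\kappa$ of a module in $\mathcal C$ lies in a submodule of size $<\kappa$ that belongs to $\mathcal C$. Then $\varinjlim\mathcal C$ is deconstructible.*

*Proof.* Let $\mathcal C_0$ be a skeleton of the members of $\mathcal C$ of size $<\kappa$, and put $h_C=\operatorname{Hom}_R(-,C)|_{\mathcal C_0}$. Let $L$ be the left adjoint of $h$, from additive functors $\mathcal C_0^{\rm op}\to\mathrm{Ab}$ to modules. Then $Lh_C=C$ for $C\in\mathcal C_0$.

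Each $C\in\mathcal C$ is the $\kappa$-directed union of its submodules $C'\in\mathcal C$ of size $<\kappa$. So $h_C=\varinjlim h_{C'}$ is flat, and the natural map $Lh_C\to C$ is an isomorphism. Flat functors are closed under direct limits, and therefore
$$\varinjlim\mathcal C=\{LF:F\text{ flat}\}.$$

By the usual purification argument, every flat functor is the union of a continuous chain of pure subfunctors whose successive quotients are flat and of bounded size. The functor $L$ preserves direct limits. It also preserves pure exact sequences, since these are direct limits of split ones. Applying $L$ to the chain gives the required filtration. ∎

*Proof of Theorem E.* Part (1) follows from (F3) and Lemma 7.1. We prove the two directions of part (2).

**Assume Vopěnka's principle.** By [Ha, Theorem 6], there are arbitrarily large $\mathcal C$-extendible cardinals $\kappa$. This means that for every $\lambda>\kappa$ there is an elementary embedding
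$$j:(V_\lambda,\in,\mathcal C\cap V_\lambda)\to(V_\mu,\in,\mathcal C\cap V_\mu)$$
with critical point $\kappa$ and $j(\kappa)>\lambda$. Such cardinals are inaccessible. Choose one with $R\in V_\kappa$.

Let $X\subseteq C\in\mathcal C$ with $|X|<\kappa$. Take $j$ as above for a beth fixed point $\lambda>\kappa$ with $C\in V_\lambda$. The pointwise image $j[C]$ is a submodule of $j(C)$ isomorphic to $C$. It belongs to $\mathcal C$, has size $<j(\kappa)$, and contains $j(X)=j[X]$. By elementarity, $X$ lies in a submodule of $C$ of size $<\kappa$ that belongs to $\mathcal C$. So Lemma 7.1 applies to every class $\mathcal C$.

**Assume Vopěnka's principle fails.** Then there is a proper class of graphs with no homomorphisms other than identities [AR, Chapter 6]. Przeździecki [Pr] constructed a functor $\Gamma$ from graphs to abelian groups with natural isomorphisms
$$\operatorname{Hom}(\Gamma X,\Gamma Y)\cong\mathbb Z[\operatorname{Hom}(X,Y)].$$
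We obtain a proper class $\mathcal R$ of groups with endomorphism ring $\mathbb Z$ and no nonzero maps between distinct members. These groups have unbounded cardinalities. They are torsion-free, because an indecomposable group with torsion is cocyclic.

Let $\mathcal G$ be the class of finite direct sums of members of $\mathcal R$. Suppose $0\ne H\subseteq G\in\mathcal R$ and $H\in\varinjlim\mathcal G$. Then $H$ receives a nonzero map from a member of $\mathcal R$. So it contains $nG$ for some $n\ne0$, and
$$|H|=|G|.\tag{8}$$

Let $R$ be the ring of upper triangular $3\times3$ integer matrices. Its modules are diagrams of abelian groups $V_1\xrightarrow aV_2\xrightarrow bV_3$. For a group $A$ and an interval $I\subseteq\{1,2,3\}$, let $A_I$ be the diagram with $A$ at the vertices in $I$, identity maps between them, and zero elsewhere. Let $\mathcal C$ consist of the modules isomorphic to
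$$A_{12}\oplus A'_{23}\oplus A''_{123}\oplus G_2\oplus G_{123},$$
where $A,A',A''$ are arbitrary groups and $G\in\mathcal G$.

There is an exact sequence
$$0\to G_{23}\to G_2\oplus G_{123}\to G_{12}\to0.$$
So every member of $\mathcal C$ is filtered by modules $A_I\in\mathcal C$ with $A$ cyclic and $I\in\{12,23,123\}$. Thus $\mathcal C$ is deconstructible.

The functor $V\mapsto\ker b/(\ker b\cap\operatorname{im}a)$ preserves direct limits and sends the displayed member of $\mathcal C$ to $G$. Hence $H_2\in\varinjlim\mathcal C$ implies $H\in\varinjlim\mathcal G$.

For $G\in\mathcal R$, the module $G_2$ lies in $\varinjlim\mathcal C$, being a summand of a member of $\mathcal C$. By (8), each of its nonzero submodules in $\varinjlim\mathcal C$ has cardinality $|G|$. Since these cardinalities are unbounded, $\varinjlim\mathcal C$ is not deconstructible. ∎

A different deconstructibility principle was shown to be equivalent to Vopěnka's principle by Cox [C].
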